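# Gräter rings as corners: a short proof of the Ferreira–Wadsworth theorem on minimal gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Wadsworth proved that, in a defectless central simple algebra, the rings of the minimal gauges are exactly the Gräter rings. We give a short proof. We show that a Gräter ring is a corner $eM_m(R)e$ over *every* gauge ring $R$. The lower bound for the number of simple components of $R/J(R)$ is then immediate, and the case of equality is a Morita argument. We also prove that gauges exist, which is the only step that uses Henselization.

## 1. Introduction

Let $v$ be a valuation on a field $F$, with ring $V$, maximal ideal $\mathfrak m$, residue field $k$ and value group $\Gamma_v$. Let $\mathbb Q\Gamma_v$ be the divisible hull of $\Gamma_v$. Let $A$ be an $F$-algebra of finite dimension $N\geq1$. For a ring $R$ with Jacobson radical $J(R)$, put $\overline R=R/J(R)$. When $\overline R$ is Artinian, $\omega(R)$ denotes its number of simple components.

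**Gauges.** A *value function* on $A$ is a map $\alpha\colon A\to\Gamma\cup\{\infty\}$, where $\Gamma\supseteq\Gamma_v$ is any totally ordered abelian group. It satisfies $\alpha(x)=\infty$ exactly when $x=0$, and, for $c\in F$ and $x,y\in A$,
$$\alpha(1)=0,\quad \alpha(cx)=v(c)+\alpha(x),\quad \alpha(x+y)\ge\min(\alpha(x),\alpha(y)),\quad \alpha(xy)\ge\alpha(x)+\alpha(y).$$
Its ring is $R_\alpha=\{x:\alpha(x)\ge0\}$.

Each subspace $U\subseteq A$ gives a graded subspace $\operatorname{gr}U=\bigoplus_\gamma U_{\ge\gamma}/U_{>\gamma}$ of the graded $\operatorname{gr}F$-algebra $\operatorname{gr}A$. We write $\tilde x$ for the leading term of $x\neq 0$. If $\tilde z_1,\dots,\tilde z_r$ are independent over $\operatorname{gr}F$, then
$$\alpha\Big(\sum c_iz_i\Big)=\min_i\big(v(c_i)+\alpha(z_i)\big)\qquad(c_i\in F).\tag{1}$$
Hence $\dim_{\operatorname{gr}F}\operatorname{gr}U\le\dim_FU$.

We call $\alpha$ *semisimple* if $\operatorname{gr}A$ has no nonzero nilpotent graded ideal. It is a *gauge* if moreover $\dim_{\operatorname{gr}F}\operatorname{gr}A=N$. A gauge is *minimal* if $\omega(R_\alpha)$ is least among all gauges on $A$.

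**Defect.** Let $F_h$ be the Henselization of $F$, so that $\operatorname{gr}F_h=\operatorname{gr}F$. For $A$ semisimple, write $A_h=A\otimes_FF_h\cong\prod M_n(D)$, where $n$ and the division algebra $D$ depend on the factor. The valuation extends uniquely to each $D$. One calls $v$ *defectless in $A$* if $\dim_{\operatorname{gr}F}\operatorname{gr}D=\dim_{F_h}D$ for each $D$. The left side is the residue degree times the ramification index.

**Gräter rings.** Let $A$ be central simple. A subring $B$ is a *Dubrovin valuation ring* if $\overline B$ is simple Artinian and, for each $x\in A\setminus B$, both $xB$ and $Bx$ meet $B\setminus J(B)$. Such rings $B_1,\dots,B_\xi$, with intersection $C$, have the *Intersection Property* if $B\mapsto J(B)\cap C$ is an order-reversing bijection from the subrings of $A$ containing some $B_i$ to the prime ideals of $C$.

Suppose in addition that the $B_i$ are distinct, that each has center $V$, and that $C$ is integral over $V$. Then $C$ is a *Gräter ring* with center $V$. The number $\xi=\xi_{V,[A]}$ is Gräter's *extension number*.

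> **Theorem** (Ferreira–Wadsworth). *Let $A$ be a central simple $F$-algebra in which $v$ is defectless.*
>
> 1. *$A$ has gauges, and the least value of $\omega(R_\alpha)$ over all gauges $\alpha$ is $\xi_{V,[A]}$.*
> 2. *A subring of $A$ is the ring of a minimal gauge if and only if it is a Gräter ring with center $V$. The gauge can be chosen with values in $\mathbb Q\Gamma_v$.*

### Previous work

Tignol and Wadsworth introduced gauges and, using Morandi's value functions, treated gauge rings with simple residue ring [TW1, Prop. 2.5]. They also proved that gauges exist on defectless algebras [TW2].

The theorem above is [FW, Theorems 3.5, 3.9, 3.11], together with the central simple case of [FW, Theorem 4.3]. I know of no other proof. The proof in [FW] uses:

- a decomposition theory for gauges on non-central simple algebras, and Ribenboim's approximation theorem;
- Morandi's value functions, and Wadsworth's theorems on Dubrovin valuation rings and Henselization;
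- inductions on the extension number and on the jump rank;
- a long generalized crossed product computation to construct minimal gauges;
- the conjugacy theorem for Gräter rings.

None of these is used here.

### What is new

An *integral subring* of $A$ is a $V$-subalgebra whose elements are integral over $V$. A *Bézout order* is an integral subring $C$ with $FC=A$ whose finitely generated right ideals are principal. The new result is the following. It needs no hypothesis on rank, defect or center.

> **Proposition A.** *Let $C$ be a Bézout order in $A$, and let $\alpha$ be any gauge on $A$.*
>
> 1. *$C=R_\beta$ for a gauge $\beta$ whose values are values of $\alpha$. Moreover $C\cong eM_m(R_\alpha)e$ for some $m$ and some idempotent $e\in M_m(R_\alpha)$.*
> 2. *$\omega(C)\le\omega(R_\alpha)$. If equality holds, then $R_\alpha=qCq^{-1}$ for some $q\in A^\times$.*

So it is enough to find one gauge, minimal or not. The next statement is the existence theorem of [TW2]. We prove it in §5 rather than cite it.

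> **Proposition B.** *If $A$ is semisimple and $v$ is defectless in $A$, then $A$ has a gauge with values in $\mathbb Q\Gamma_v$.*

### What is assumed

From Dubrovin theory the proof uses one classical statement, which does not involve gauges. It is due to Gräter [G1, G2]; see also [M] and [MMU, §16]. It is part of the background quoted in [FW, §3].

> **(G)** *Every central simple $F$-algebra has a Gräter ring with center $V$. Every such ring $C$ is a Bézout order and has exactly $\xi_{V,[A]}$ maximal ideals, that is, $\omega(C)=\xi_{V,[A]}$.*

From graded Wedderburn theory [HW, §1] we use that every graded right ideal of a finite-dimensional semisimple graded algebra is generated by a homogeneous idempotent. The textbook facts on valuations that we need are listed in §5.

**Proof of the Theorem from A and B.** Let $C$ be any Gräter ring with center $V$. By (G) and Propositions B and A(1), $C=R_\beta$ for a gauge $\beta$ with values in $\mathbb Q\Gamma_v$. By A(2), $\xi_{V,[A]}=\omega(C)\le\omega(R_\alpha)$ for every gauge $\alpha$, so $\beta$ is minimal. Since such a $C$ exists, this also proves (1).

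Conversely, if $\alpha$ is minimal, then $\omega(R_\alpha)=\omega(C)$. By A(2), $R_\alpha$ is conjugate to $C$, so it is a Gräter ring with center $V$. ∎

## 2. Integral subrings

Call a $V$-subalgebra of $A$ *finite* if it is finitely generated as a $V$-module. Finitely generated $V$-submodules of $A$ are free of rank at most $N$. The first lemma is a special case of Shirshov's theorem. We include a proof by the familiar counting of subwords.

**Lemma 1.** *A finite subset $X$ of an integral subring generates a finite $V$-subalgebra.*

*Proof.* Let $T_l$ be the $V$-span of the products of at most $l$ elements of $X$, with $T_{-1}=0$. The spaces $G_l=T_l/(T_{l-1}+\mathfrak mT_l)$ have dimension at most $N$ and form a graded $k$-algebra.

Order $X$. Call a word of length $l$ *reduced* if its image in $G_l$ is not in the span of the lexicographically smaller words of length $l$. The reduced words of length $l$ form a basis of $G_l$, and contiguous subwords of reduced words are reduced. For a nonempty word $u$, the word $u^N$ is not reduced. Indeed, $V[u]$ is free of rank at most $N$, so $u$ satisfies a monic equation of degree $N$ over $V$.

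Suppose a word of length $l=N^2+N$ is reduced. Two of its $N+1$ subwords of length $N^2$ must coincide. That subword then has a period $p\le N$, so it begins with some $u^N$, a contradiction. Thus $G_l=0$. By Nakayama's lemma $T_l=T_{l-1}$, and so $T_{l-1}$ is a ring. ∎

Let $R$ be an integral subring. Each element of $\mathfrak mR$ has the form $cx$ with $c\in\mathfrak m$ and $x\in R$, and $1-cx$ is a unit of the finite algebra $V[x]$. So $\mathfrak mR\subseteq J(R)$. Any $N+1$ elements of $R$ satisfy a $V$-linear relation with one coefficient equal to $1$. Hence $d(R):=\dim_k\overline R$ is finite.

Now let $R\subseteq R'$ be integral subrings. If $x\in R$ is a unit of $R'$, an integral equation for $x^{-1}$ shows that $x^{-1}\in V[x]\subseteq R$. So $R\cap J(R')\subseteq J(R)$, and we have maps
$$\overline R\twoheadleftarrow R/(R\cap J(R'))\hookrightarrow\overline{R'}.$$
If the right map is onto, the middle ring is semisimple, and the left map is bijective too. Therefore
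$$d(R)=d(R')\iff R'=R+J(R'),\qquad\text{and in that case}\quad J(R)=R\cap J(R').\tag{2}$$

Finally, let $C$ be a Bézout order, and let $P\subseteq A$ be a finitely generated right $C$-module containing $1$. A nonzero scalar multiple of $P$ is a right ideal of $C$. Hence
$$P=qC\ \text{ for some } q\in A^\times,\qquad\text{and}\qquad\{x\in A:xP\subseteq P\}=qCq^{-1}.\tag{3}$$

The next lemma says that a finite piece of a Bézout order determines it. It is in the spirit of the work on Bézout orders in [HMW], and I claim no novelty for it.

**Lemma 2.** *A Bézout order $C$ contains a finite subalgebra $S$ such that every integral subring $R\supseteq S$ satisfies $R\subseteq C$ and $J(R)=R\cap J(C)$.*

*Proof.* Let $S$ be generated by lifts of a $k$-basis of $\overline C$. It is finite by Lemma 1, and $C=S+J(C)$.

Let $x\in R$. The algebra $T$ generated by $S$ and $x$ is finite by Lemma 1. Put $P=TC$. By (3), $P=qC$ and $T\subseteq C':=qCq^{-1}$. Since $d(S)=d(C)=d(C')$, (2) gives $C'=S+J(C')$. Also $J(C')P=qJ(C)=PJ(C)$. Hence
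$$P=TC\subseteq SC+J(C')P=C+PJ(C).$$
By Nakayama's lemma $P=C$, so $x\in C$. Thus $R\subseteq C$. Since $C=R+J(C)$, (2) gives the statement on radicals. ∎

## 3. Semisimple value functions

**Lemma 3.** *Let $\alpha$ be a semisimple value function on $A$.*

- **(a)** *For each $x\ne0$ there is $y$ with $\alpha(y)=-\alpha(x)$ and $\tilde x\tilde y\tilde x=\tilde x$. Thus $\alpha(xy)=0$, and $\widetilde{xy}$ is a nonzero idempotent.*
- **(b)** *$J(R_\alpha)=\{x:\alpha(x)>0\}$.*
- **(c)** *Every right ideal $I$ of $A$ equals $eA$ for an idempotent $e\in R_\alpha$.*
- **(d)** *For a nonzero idempotent $e\in R_\alpha$, the restriction of $\alpha$ to $eAe$ is a semisimple value function. It is a gauge if $\alpha$ is.*
- **(e)** *If $\alpha$ is a gauge, then $R_\alpha$ is an integral subring.*

*Proof.* (a) The graded right ideal $\tilde x\operatorname{gr}A$ is generated by a nonzero homogeneous idempotent, necessarily of degree $0$. Write it as $\tilde x\tilde y$.

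(b) If $\alpha(x)>0$, left multiplication by $1-x$ preserves $\alpha$. It is therefore injective, hence bijective, and $\alpha((1-x)^{-1})=0$. So the ideal $\{\alpha>0\}$ lies in $J(R_\alpha)$. By (a), every nonzero right ideal of the quotient contains a nonzero idempotent, so the quotient has zero radical.

(c) Assume $I\neq0$. Choose $p\in I$ such that $\tilde p$ is an idempotent generating $\operatorname{gr}I$. For nonzero $x\in I$ we have $\tilde p\tilde x=\tilde x$, so $\alpha(px)=\alpha(x)$. Thus $x\mapsto px$ is injective on $I$, hence bijective. Take $e\in I$ with $pe=p$. Then $\alpha(e)=\alpha(p)=0$. For $x\in I$ we have $p(ex-x)=0$, so $ex=x$. Hence $e^2=e$ and $I=eA$.

(d) We have $\alpha(e)=0$, since $\alpha(e)\ge2\alpha(e)$. Put $f=1-e$. As $e,f\in R_\alpha$, the value of any element is the minimum of the values of its components in
$$A=eAe\oplus eAf\oplus fAe\oplus fAf.$$
So $\operatorname{gr}A$ is the direct sum of the four graded spaces, and $\operatorname{gr}(eAe)=\tilde e(\operatorname{gr}A)\tilde e$. A nilpotent graded ideal of this corner generates a nilpotent graded ideal of $\operatorname{gr}A$, so it is zero. Each summand $U$ has $\dim\operatorname{gr}U\le\dim U$. If $\alpha$ is a gauge, the totals agree, so equality holds for each summand.

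(e) Lift a homogeneous basis of $\operatorname{gr}A$ to a basis $z_1,\dots,z_N$ of $A$. For $x\in R_\alpha$ write $xz_j=\sum_ic_{ij}z_i$. By (1), $v(c_{ij})\ge\alpha(z_j)-\alpha(z_i)$. So every principal minor of $(c_{ij})$ lies in $V$, and the Cayley–Hamilton theorem gives an integral equation for $x$. ∎

## 4. Proof of Proposition A

Put $R=R_\alpha$. Take $S\subseteq C$ as in Lemma 2, and write $S=Va_1+\dots+Va_m$ with $a_1=1$. Let $a$ be the column with entries $a_i$. Extend $\alpha$ to $M_m(A)$ by taking the minimum over the entries. This is a gauge, with graded ring $M_m(\operatorname{gr}A)$ and ring $M_m(R)$.

**Step 1: a gauge whose ring contains $S$.** The matrices $ay$, where $y$ is a row of length $m$ over $A$, form a right ideal of $M_m(A)$. By Lemma 3(c) it is generated by an idempotent
$$e=ab\in M_m(R),\qquad b=(b_1,\dots,b_m).$$
Then $ea=a$, and the first entry of this equation reads $ba=1$. So $x\mapsto axb$ is an $F$-algebra isomorphism $A\to eM_m(A)e$, with inverse $X\mapsto bXa$. By Lemma 3(d),
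$$\beta(x)=\min_{i,j}\alpha(a_ixb_j)$$
is a gauge on $A$, and $R_\beta\cong eM_m(R)e$.

If $s\in S$, then $as=\rho a$ for some $\rho\in M_m(V)$, because $S$ is a ring. Hence $asb=\rho e\in M_m(R)$. Thus $S\subseteq R_\beta$.

**Step 2: $R_\beta=C$.** By Lemmas 3(e) and 2, we have $R_\beta\subseteq C$ and $J(R_\beta)=R_\beta\cap J(C)$. Suppose that $x\in C$ has $\beta(x)<0$. By Lemma 3(a) there is $y$ with $\beta(y)>0$ and $\beta(xy)=0$. By Lemma 3(b), $y\in J(R_\beta)\subseteq J(C)$. So $xy\in R_\beta\cap J(C)=J(R_\beta)$, which contradicts $\beta(xy)=0$. This proves part (1).

**Step 3: counting components.** Since $C\cong eM_m(R)e$, we have
$$\overline C\cong\bar e\,M_m(\overline R)\,\bar e.$$
The right side has one simple component for each simple component of $\overline R$ in which some entry of $\bar e$ has nonzero image. Hence $\omega(C)\le\omega(R)$.

**Step 4: the case of equality.** Suppose $\omega(C)=\omega(R)$. Then the entries $a_ib_j$ of $e$ generate the unit ideal of $\overline R$, and hence that of $R$. Put
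$$P=\sum_iRa_i,\qquad Q=\sum_jb_jR.$$
We have just seen that $PQ=R$. Recall that $C=\{x: a_ixb_j\in R\text{ for all }i,j\}$. This gives two inclusions:

- $QP\subseteq C$, because $a_i(b_sra_t)b_j=(a_ib_s)\,r\,(a_tb_j)\in R$ for $r\in R$.
- $PC\subseteq P$, because $a_ix=\sum_j(a_ixb_j)a_j$.

Write $1=\sum_lp_lq_l$ with $p_l\in P$ and $q_l\in Q$. Each $p\in P$ equals $\sum_l p_l(q_lp)$, so $P=\sum_lp_lC$ is a finitely generated right $C$-module. It contains $a_1=1$. Clearly $RP\subseteq P$. Conversely, if $xP\subseteq P$, then $x\in xPQ\subseteq PQ=R$. By (3),
$$R=\{x\in A:xP\subseteq P\}=qCq^{-1}.$$
This proves part (2). ∎

## 5. Proof of Proposition B

We descend a value function from the Henselization through coarsenings of $v$. This strategy is known; compare [TW2] and [FW, §4]. Here we need not control $\omega$. We also work with semisimple value functions instead of gauges, so that defect enters only in the last line.

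We use the following standard facts; see [EP], and [TW2, Ch. 1] for division algebras.

- A Henselian valuation extends uniquely to each finite-dimensional division algebra. We denote the extension by the same letter.
- A composite of two valuations is Henselian if and only if both are [EP, Cor. 4.1.4].
- The Henselization is an immediate separable algebraic extension. In rank one, a field is dense in its Henselization.
- Over a Henselian field, separable residue extensions lift to unramified extensions.
- A valuation on a finitely generated field has finite rank.

Let $B$ be a semisimple algebra over a Henselian field $(K,v)$. Call a value function on $B$ *standard* if, for some isomorphism $B\cong\prod M_n(D)$, it is the minimum over the factors of functions of the form
$$(x_{ij})\longmapsto\min_{i,j}\big(v(x_{ij})+\gamma_i-\gamma_j\big).$$
Any choice of *weights* $\gamma_i$ gives a value function. Its graded ring is $\prod M_n(\operatorname{gr}D)$ with shifted grading, so it is semisimple. For gauges, the following converse is [TW1, Theorem 3.1].

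**Lemma 4.** *Every semisimple value function $\beta$ on $B$ is standard, with weights that are values of $\beta$.*

*Proof.* First let $B=D$ be a division algebra. Let $x\ne0$ have minimal equation $x^r+c_1x^{r-1}+\dots+c_r=0$ over $K$. All its roots have the same value, so $v(c_i)\ge iv(x)$ and $v(c_r)=rv(x)$. If $\beta(x)>v(x)$, every term other than $c_r$ has $\beta$-value greater than $v(c_r)$, which is impossible. So $\beta\le v$.

If $\beta(x)<v(x)$, take $y$ as in Lemma 3(a). Then $v(xy)>\beta(x)+\beta(y)=0$. So the non-leading coefficients of the minimal polynomial of $xy$ have positive value, and $\widetilde{xy}$ is nilpotent. But it is a nonzero idempotent. Hence $\beta=v$.

In general, repeated use of Lemma 3(c) and (d) writes $1$ as a sum of orthogonal primitive idempotents $e_i\in R_\beta$. Choose $B\cong\prod M_n(D)$ so that these are the diagonal matrix units. Since $\beta(x)=\min_{i,j}\beta(e_ixe_j)$, it suffices to consider one factor, with matrix units $e_{ij}$.

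By the first case, $\beta(de_{ii})=v(d)$ for $d\in D$. Put $g_{ij}=\beta(e_{ij})$. Multiplying by $de_{ii}$ and by $d^{-1}e_{ii}$ shows that $\beta(de_{ij})=v(d)+g_{ij}$.

We have $g_{il}\ge g_{ij}+g_{jl}$ and $g_{ii}=0$, so $g_{ij}+g_{ji}\le0$. Lemma 3(a) gives $y$ with $\beta(y)=-g_{ij}$ and $\beta(e_{ij}ye_{ij})=g_{ij}$. The second equation says that $v(y_{ji})=0$, so $-g_{ij}=\beta(y)\le g_{ji}$. Hence $g_{ji}=-g_{ij}$. The inequalities for $g_{il}$ and $g_{li}$ now give $g_{il}=g_{ij}+g_{jl}$. Take $\gamma_i=g_{i1}$. ∎

**Lemma 5.** *For any $(F,v)$ and any semisimple $F$-algebra $A$, there is a standard value function $\alpha$ on $A_h$, with weights in $\Gamma=\mathbb Q\Gamma_v$, such that $\operatorname{gr}_\alpha A=\operatorname{gr}_\alpha A_h$.*

*Proof.* **Finite rank.** We use induction on the rank. In rank $0$ we have $A=A_h$, and we take all weights $0$.

Otherwise, let $\Delta$ be the smallest nonzero convex subgroup of $\Gamma$. Let $w$ be the valuation $v$ modulo $\Delta$, on $F$ and on $F_h$. Let $\kappa$ be the residue field of $(F,w)$. Then $v$ induces a rank one valuation on $\kappa$, with Henselization $\kappa_h$.

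The field $(F_h,w)$ is Henselian, and so is its residue field. Hence $F_h$ contains a Henselization $F'$ of $(F,w)$ and, by Hensel's lemma, an unramified extension of $(F',w)$ with residue field $\kappa_h$. This extension is Henselian for the composite valuation $v$, so it is all of $F_h$.

By induction there is a standard $w$-value function $\beta$ on $A'=A\otimes_FF'$, with values in $\Gamma/\Delta$, such that $\operatorname{gr}_\beta A=\operatorname{gr}_\beta A'$. We extend it to $A_h$. For a finite subextension $L$ of $F_h/F'$, lift a basis of the residue extension to an $F'$-basis $(z_s)$ of $L$, and put
$$\beta\Big(\sum x_s\otimes z_s\Big)=\min_s\beta(x_s)\qquad(x_s\in A').$$
The resulting filtration is $A'_{\ge\lambda}W_L$, where $W_L$ is the valuation ring of $(L,w)$. So the definition is independent of the basis, and it is compatible with enlarging $L$. It gives a $w$-value function on $A_h$ with
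$$\operatorname{gr}_\beta A_h=(\operatorname{gr}_\beta A)\otimes_\kappa\kappa_h.\tag{4}$$
This graded ring is semisimple because $\kappa_h/\kappa$ is separable. Indeed, over a separable closure of $\kappa$, the largest nilpotent graded ideal is Galois-stable. It therefore descends to $\operatorname{gr}_\beta A$ and is zero.

By Lemma 4 for $(F_h,w)$, the function $\beta$ is standard. Lift its weights from $\Gamma/\Delta$ to $\Gamma$ in any way. This gives a standard $v$-value function $\alpha$ on $A_h$ that reduces to $\beta$ modulo $\Delta$.

Let $0\ne x\in A_h$. By (4) we can write
$$x=\sum_sa_sz_s+x',\qquad a_s\in A,\ \ \beta(a_s)=\beta(x),\qquad z_s\in F_h,\ \ w(z_s)\ge0,\qquad\beta(x')>\beta(x).$$
Then $\alpha(x')>\alpha(x)$, and each $\alpha(x)-\alpha(a_s)$ lies in $\Delta$. Since $\kappa$ is dense in $\kappa_h$, there are $c_s\in F$ with $v(z_s-c_s)>\alpha(x)-\alpha(a_s)$. Thus $\alpha(x-\sum a_sc_s)>\alpha(x)$, and so $\tilde x\in\operatorname{gr}_\alpha A$.

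**Arbitrary rank.** Let $E$ run over the finitely generated subfields of $F$. The union of their Henselizations $E_h\subseteq F_h$ is Henselian and contains $F$, so it equals $F_h$.

Write $A_h=\prod M_n(D)$. Fix an $F$-basis of $A$ and an $F_h$-basis of each $D$, each containing $1$. Let $A_E$ be the $E$-span of the former and $D_E$ the $E_h$-span of the latter. Take $E$ so large that:

- $A_E$ and the $D_E$ are subrings, so each $D_E$ is a division algebra;
- $A_E\otimes_EE_h=\prod M_n(D_E)$, so $A_E$ is semisimple;
- each $\operatorname{gr}D_E$ spans $\operatorname{gr}D$ over $\operatorname{gr}F$.

Each condition only requires $E$ or $E_h$ to contain finitely many given elements.

Apply the finite rank case to $A_E$. By uniqueness in Wedderburn's theorem, the resulting function is standard for some isomorphism $A_E\otimes_EE_h\cong\prod M_n(D_E)$. Extend this isomorphism to $F_h$ and keep the weights. We obtain a standard value function $\alpha$ on $A_h$ extending the previous one. The $\operatorname{gr}F$-module $\operatorname{gr}_\alpha A$ contains $\operatorname{gr}_\alpha A_E=\prod M_n(\operatorname{gr}D_E)$, which spans $\operatorname{gr}_\alpha A_h$. ∎

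**Proof of Proposition B.** Restrict the function $\alpha$ of Lemma 5 to $A$. Its graded ring $\prod M_n(\operatorname{gr}D)$ is semisimple. Since $v$ is defectless in $A$, this ring has dimension $\sum n^2\dim_{F_h}D=N$. So the restriction is a gauge. ∎

This completes the proof of the Theorem.

## 6. Two by-products

**Conjugacy.** Lemma 2 reproves the known conjugacy of any two Bézout orders $C$ and $C_1$ in $A$. Take $S\subseteq C$ as in that lemma. By (3), applied to $SC_1$, we have $S\subseteq qC_1q^{-1}$ for some $q$. Hence $qC_1q^{-1}\subseteq C$. Lemma 2 for the Bézout order $qC_1q^{-1}$ then gives equality.

**Semisimple algebras.** Sections 2–5 never use that $F$ is the center of $A$. We therefore obtain the following, which contains the general case of [FW, Theorem 4.3].

**Corollary.** *Let $v$ be defectless in a semisimple $F$-algebra $A$. The rings of the minimal gauges are exactly the Bézout orders, and each is the ring of a gauge with values in $\mathbb Q\Gamma_v$. The minimum of $\omega(R_\alpha)$ is $\sum\xi_{V',[A']}$, where $A'$ runs over the simple factors of $A$ and $V'$ over the extensions of $V$ to the center of $A'$.*

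*Proof.* By Propositions A and B, it suffices to exhibit one Bézout order $C$ with this value of $\omega(C)$. Taking products, we may assume that $A$ is simple, with center $K$. Let $V_1,\dots,V_r$ be the extensions of $V$ to $K$. Their intersection $T$ is the integral closure of $V$ in $K$.

Gräter's existence theorem holds for any finite intersection of valuation rings of the center ([G1, G2]; see [FW, §3]). It gives a Bézout ring $C$ with center $T$, integral over $T$, such that $KC=A$. This $C$ is a Bézout order over $V$.

Each central localization $CV_i$ is a Bézout order over $V_i$. So $\omega(CV_i)=\xi_{V_i,[A]}$, by conjugacy and (G). The Artinian ring $T/\mathfrak mT$ is the product of its localizations $V_i/\mathfrak mV_i$. Hence $C/\mathfrak mC\cong\prod_iCV_i/\mathfrak mCV_i$, and $\omega(C)=\sum_i\xi_{V_i,[A]}$. ∎
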